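\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem*{conj}{Kuo's Conjecture}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\YY}{\mathcal Y}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathcal M}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}

\title{Blow-analytic Sufficiency of Jets of Corank at Most Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14B05, 32S15, 14E30, 58K40}

\begin{document}

\begin{abstract}
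T.-C. Kuo conjectured that a real $r$-jet is blow-analytically sufficient if its complexification satisfies the Kuiper-Kuo inequality, and proved this for two variables. We prove the conjecture for three and four variables and, in any number of variables, for all jets of corank at most four. The proof rests on a theorem of complex geometry: in dimension at most four, Thom's regularity condition implies the existence of a simultaneous embedded resolution. The singularities need not be isolated, and no non-degeneracy is assumed.
\end{abstract}

\maketitle

In this paper we study how many terms of its Taylor series determine the blow-analytic type of a real analytic function germ.

Two germs $f,g:(\R^d,0)\to(\R,0)$ are \emph{blow-analytically equivalent} \cite{kuo85} if $f=g\circ\phi$ for a homeomorphism $\phi$ that lifts to an analytic isomorphism between two real modifications of $(\R^d,0)$. Here a real modification is a proper surjective analytic map from a manifold whose complexification is an isomorphism off a thin set. An $r$-jet $w$ is \emph{blow-analytically sufficient} if all analytic germs with $r$-jet $w$ are blow-analytically equivalent.

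By a theorem of Kuiper \cite{kuiper} and Kuo \cite{kuo69}, the topological type of these germs is determined by $w$ as soon as
\begin{equation}\tag{KK}
|\grad w(x)|\ge C|x|^{r-1}\quad\text{near }0,\text{ for some }C>0 .
\end{equation}
For the blow-analytic type the real inequality is too weak. The $7$-jet $w=x^3+xy^6$ satisfies it, but $w+y^8$ has order $8$ along a real arc and $w$ does not. So these germs are distinguished by the Fukui invariant \cite{fukui}. The following conjecture is recorded by Koike and Parusi\'nski \cite[Conjecture 1]{KP}; see also \cite{koike}.

\begin{conj}
A real $r$-jet that satisfies {\rm(KK)} on a neighbourhood of $0$ in $\C^d$ is blow-analytically sufficient.
\end{conj}

It is a concrete test of the expectation, stressed in \cite{KP}, that blow-analytic equivalence is the real counterpart of complex topological equivalence. Kuo proved it for $d=2$. For $d\ge3$ the known triviality theorems \cite{FY}, \cite{FP} require a non-degenerate Newton or weighted initial part, which provides a toric resolution. The difficulty is that (KK) gives no visible information on a resolution. Our result is the following, where the corank of a singular jet is the corank of its Hessian.

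\begin{main}
Kuo's Conjecture holds for $d\le4$, and for all $d$ if $w$ has corank at most $4$. The real modifications can be chosen to be isomorphisms outside the origin.
\end{main}

In particular the equivalence also holds in the stricter sense of \cite{KP}.

The Main Theorem is deduced in section \ref{suff} from a simultaneous resolution theorem, stated in section \ref{statement} and proved in sections \ref{koszul}--\ref{duval}. The closest earlier results concern $\mu$-constant families. Leyton-\'Alvarez, Mourtada and Spivakovsky \cite{LMS} construct simultaneous embedded resolutions in the Newton non-degenerate case. The recent preprint \cite{openai} proves that $\mu$-constant families in $\C^3$ are topologically trivial. We use neither result. We need a resolution, and we need it for non-isolated singularities on singular spaces, since the tangent cone of $w$ is arbitrary.

The proof has three ingredients. First, every perturbation of high order is a difference of two positive definite ones. So it suffices to treat pencils $g+\lambda H$ with $H$ positive definite, and hence the map $(t,c)=(H,g/H)$. Its fibres have dimension at most two, and (KK) becomes Thom's condition. Second, on a minimal model of the divisor $t=0$, a vanishing theorem converts Thom's condition into the existence of vector fields on the strata that are transverse to $c$. The idea of combining Akizuki-Nakano vanishing with the Koszul complex of a one-form comes from work on hyperbolicity and on zeros of one-forms, cf.\ \cite{kovacs}, \cite{PS}. Third, the singularities that remain are deformations of Du Val points. We remove them using Brieskorn's description of their discriminants and weighted blowings-up of stacks, as in \cite{ATW}.

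We do not settle the conjecture in corank five or more. Section \ref{koszul} is valid in every dimension, but sections \ref{sing} and \ref{duval} use that the fibres are at most surfaces.

\smallskip
\noindent\emph{Convention:} Points of varieties are complex points unless they are called real. We write snc for simple normal crossings, and follow \cite{KM}, \cite{kollar} for klt, plt and dlt pairs. By \emph{functorial resolution} we mean that of \cite{BM}. It is defined over the ground field and commutes with local analytic isomorphisms and with products by a manifold. In particular it lifts holomorphic vector fields.

\section{Simultaneous resolution under Thom's condition}\label{statement}

\subsection{Statement of the theorem}
Let $X\subset\A^N$ be a closed, geometrically irreducible subvariety of dimension $n$, defined over $\R$. Let $t$ and $c$ be two of the coordinates $\zeta_1,\dots,\zeta_N$. Put $X^\circ=\{t\neq0\}$ and $X_0=\{t=c=0\}$. We assume that $X^\circ$ is isomorphic to a non-empty Zariski open subset of $\A^n$, and that $dt$ has no zero on it. Let $\Lambda\subset X\times\C^N$ be the closure of
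\[
\{(x,\xi)\in X^\circ\times\C^N;\ \textstyle\sum\xi_j\,d\zeta_j\text{ vanishes on }\ker d_xt\subset T_xX\}.
\]
\emph{Thom's condition} reads
\begin{equation}\tag{T}
(x,dc)\notin\Lambda\quad\text{for all }x\in X_0 .
\end{equation}
It implies that $dt\wedge dc$ has no zero on $X^\circ$ near $X_0$.

In sections \ref{statement}--\ref{duval} a \emph{modification} is a projective birational morphism that is an isomorphism over $t\ne0$. It is a \emph{resolution} if its source is smooth and $\{t=0\}$ is snc there. Since $\operatorname{Pic}X^\circ=0$, a modification of a variety whose locus $t\neq0$ is $X^\circ$ carries an effective Cartier divisor $G$, supported on $t=0$, with $-G$ relatively ample. It is therefore the blowing-up of an ideal cosupported on $t=0$. Such an ideal extends across any open embedding, and so does the modification.

\begin{thm}\label{resolution}
Suppose that $n\le4$ and that {\rm(T)} holds. Then there is a resolution $M\to X$, defined over $\R$, such that each point of $M$ over $X_0$ has local analytic coordinates $u_1,\dots,u_{n-1},c$ in which $t$ is a monomial in $u_1,\dots,u_{n-1}$.
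\end{thm}

\subsection{The minimal model and its charts}\label{model}
Take any resolution of $X$, let $E$ be the reduced divisor $\{t=0\}$, and run the minimal model program for $K+E$ over $X$. The morphism to $X$ is birational, and $K+E$ is $\Q$-linearly equivalent to the klt divisor $K+E-\varepsilon\operatorname{div}t$. So the program with scaling terminates by \cite{BCHM}; for the ground field $\R$ see \cite{prokhorov}. We obtain a modification $Y\to X$ such that $Y$ is $\Q$-factorial over $\R$, $(Y,E)$ is dlt, and $K_Y+E$ is nef over $X$.

Let $E_1,\dots,E_J$ be the components of $E$ over $\R$. Consider the index one covering stack
\[
\YY=\Bigl[\operatorname{Spec}_Y\bigoplus_{m\in\mathbb Z^{J+1}}\OO_Y\bigl(m_0K_Y+\textstyle\sum m_jE_j\bigr)\Big/\mathbb G_m^{J+1}\Bigr].
\]
It is a Deligne-Mumford stack with coarse space $Y$, and it coincides with $Y$ over the smooth locus of $Y$. A \emph{chart} is an affine complex variety $Y'$ \'etale over $\YY$. We write $E'$ for the preimage of $E$ in $Y'$.

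The pair $(Y',E')$ is dlt by \cite[5.20]{KM}, and $K_{Y'}$ is Cartier, so $Y'$ is Gorenstein. The preimage of $E_j$ is Cartier, and it is normal because $(Y,E_j)$ is plt. Hence every component of $E'$ is Cartier.

Suppose that exactly $k\geq1$ components of $E'$ pass through $p\in Y'$. Near $p$ their intersection $S$, \emph{the stratum of $p$}, is normal and klt of dimension $e=n-k$ \cite[4.16, 4.19]{kollar}. It is a complete intersection in $Y'$, so it is Gorenstein and has canonical, hence rational, singularities. For the same reason $(Y',E')$ is snc at a point of $S$ if and only if $S$ is smooth there.

Consider the following two types of points of $\{t=0\}$, on any variety or stack carrying functions $t,c$.
\begin{enumerate}
\item[(A)] A chart is smooth at $p$ and has coordinates $u_1,\dots,u_{n-1},c-c(p)$ in which $t$ is a monomial in the $u_i$.
\item[(B)] $n=4$ and, on a chart, $t=\tau^a$. The map $(\tau,c)$ is flat, it is smooth where $\tau\ne0$, and its fibre has a Du Val singularity at $p$.
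\end{enumerate}
The points of type (A) or (B) form a Zariski open subset of $\{t=0\}$. The main step towards theorem \ref{resolution} is the following.

\begin{prop}\label{types}
If $n\le4$ and {\rm(T)} holds, every point of $\YY$ over $X_0$ is of type {\rm(A)} or {\rm(B)}.
\end{prop}

\section{A vanishing theorem for the Koszul complex}\label{koszul}

In this section $n$ is arbitrary, (T) holds, and we work over $\C$.

\begin{prop}\label{key}
Let $p\in Y'$ be a point of a chart over $X_0$, and let $\omega$ generate $\OO(K_{Y'}+E')$ near $p$. After shrinking $Y'$, the following holds for every resolution $\wt Y'\to Y'$, with reduced divisor $\wt E'=\{t=0\}$. The class of the logarithmic form $\omega$ is zero in
\[
\mathbb H^n\bigl(\wt Y',(\Omega^\bullet_{\wt Y'}(\log\wt E'),\,dc\wedge)\bigr).
\]
\end{prop}

The proof needs two lemmas. Fix a resolution $\sigma:\wt Y\to Y$, with reduced divisor $\wt E=\sum\wt E_i$, and let $\pi:\wt Y\to X$ be the composite map. Write
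\[
K_{\wt Y}+\wt E=\sigma^*(K_Y+E)+\sum\nu_i\wt E_i,\qquad \nu_i\ge0,
\]
and put $D=\sum\lfloor\nu_i\rfloor\wt E_i$ and $\LL=\OO(K_{\wt Y}+\wt E-D)$.

The section $dt/t$ of $\Omega^1(\log\wt E)$ has no zero. Let $\Omega^1_t$ be the quotient by it, and $\Omega^j_t=\bigwedge^j\Omega^1_t$. Multiplication by $dt/t$ on the right gives exact sequences
\begin{equation}\label{relative}
0\to\Omega^j_t\to\Omega^{j+1}(\log\wt E)\to\Omega^{j+1}_t\to0 .
\end{equation}
In particular $\Omega_t^{n-1}\otimes\LL^{-1}=\OO(D)$. We denote the canonical section of this line bundle by $\mathbf 1$.

\begin{lem}\label{nakano}
$R^i\pi_*\bigl(\Omega^j_t\otimes\LL(-\wt E)\bigr)=0$ for $i+j>n-1$.
\end{lem}

\begin{proof}
We use the logarithmic Akizuki-Nakano theorem in the form of \cite[\S2.1]{AMPW}. If $A$ is a $\pi$-ample $\Q$-divisor whose fractional part is supported on $\wt E$, then
\[
R^i\pi_*\bigl(\Omega^j(\log\wt E)(\lceil A\rceil-\wt E)\bigr)=0\quad\text{for }i+j>n .
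\]
Choose $G\ge0$ supported on $\wt E$ with $-G$ ample over $X$. Since $K_Y+E$ is nef, $A=\sigma^*(K_Y+E)-\varepsilon G$ is $\pi$-ample. For small rational $\varepsilon>0$ we have $\OO(\lceil A\rceil)=\LL$. The lemma now follows from \eqref{relative} by descending induction on $j$, starting from $\Omega^n_t=0$.
\end{proof}

\begin{lem}\label{unit}
Each $x\in X_0$ has a Zariski neighbourhood $W\subset X$ such that the class of $\mathbf1$ is zero in $\mathbb H^{n-1}\bigl(\pi^{-1}W,(\Omega^\bullet_t\otimes\LL^{-1},dc\wedge)\bigr)$.
\end{lem}

\begin{proof}
We let the covector vary. Put $T=X\times\C^N$ and $\Pi=\pi\times\mathrm{id}:\wt Y\times\C^N\to T$. On $\wt Y\times\C^N$ consider the section $\theta=\sum\xi_j\,d\zeta_j$ of the pull-back of $\Omega^1_t$, and the complex
\[
\CC=(\Omega^\bullet_t\otimes\LL^{-1},\ \theta\wedge),
\]
placed in degrees $0,\dots,n-1$. It is exact wherever $\theta\ne0$.

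We first show that the support of $R\Pi_*\CC$ in $T\setminus\Lambda$ has dimension at most $N$. The zeros of $\theta$ over $X^\circ$ lie in $\Lambda$. Consider a zero $(y,\xi)$ with $y$ in an open stratum $\Gamma$ of $\wt E$. At $y$ the form $\sum\xi_jd\zeta_j$ is a multiple of $dt/t$ in the fibre of $\Omega^1(\log\wt E)$. Comparing residues, we see that this multiple is zero. So the form vanishes on $T_y\Gamma$. Consequently the Liouville form of $T^*\C^N$ pulls back to zero on the smooth part of each component of $\{\theta=0\}\cap(\Gamma\times\C^N)$. The image of such a component is isotropic, and thus has dimension at most $N$.

Now let $\mathbb D$ be the Grothendieck duality functor on $T$. Then
\[
\mathbb D\,R\Pi_*\CC=R\Pi_*(\CC^\vee\otimes\omega_{\wt Y})[n+N].
\]
The term of degree $-j$ of $\CC^\vee\otimes\omega_{\wt Y}$ is $\Omega_t^{n-1-j}\otimes\LL(-\wt E)$. By lemma \ref{nakano} its direct images $R^i\Pi_*$ vanish for $i>j$. Hence $\mathbb D\,R\Pi_*\CC$ has cohomology only in degrees $\le-n-N$.

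The dual of a coherent sheaf with support of dimension $\le N$ has cohomology only in degrees $\ge-N$. Dualizing once more, we conclude that on $T\setminus\Lambda$ the complex $R\Pi_*\CC$ has cohomology only in degrees $\ge n$.

By (T), the point $(x,dc)$ has an affine neighbourhood $V\subset T\setminus\Lambda$. We have shown that $\mathbb H^{n-1}(\Pi^{-1}V,\CC)=0$. In particular the class of $\mathbf1$ is zero there. It remains to restrict to $\xi=dc$.
\end{proof}

\begin{proof}[Proof of proposition \ref{key}]
Shrink $Y'$ so that it maps to a neighbourhood $W$ as in lemma \ref{unit}. If $q$ is a morphism between two resolutions of $Y'$, then $Rq_*\Omega^j(\log)=\Omega^j(\log)$ for all $j$ \cite[Theorem 31.1]{MP}. So it suffices to treat one resolution, and we choose one that has a morphism $h:\wt Y'\to\wt Y$ over $Y$.

As a rational section of $h^*\OO(K_{\wt Y}+\wt E)$, the form $\omega$ has divisor $\sum\nu_i\,h^*\wt E_i\ge h^*D$. It is therefore a regular section of $h^*\LL$. Multiply by this section, pull back forms, and multiply by $dt/t$ on the right. This defines a morphism of complexes
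\[
h^*(\Omega^\bullet_t\otimes\LL^{-1},dc\wedge)\longrightarrow(\Omega^{\bullet+1}_{\wt Y'}(\log\wt E'),dc\wedge)
\]
that sends $\mathbf1$ to $\omega$. We conclude by lemma \ref{unit}.
\end{proof}

\section{Singularities of the minimal model}\label{sing}

From now on $n\le4$. Let $p\in Y'$ lie over $X_0$, and let $S$ be its stratum, of dimension $e\le3$.

\begin{lem}\label{fields}
After shrinking $Y'$ there is a finite set $F\subset\Sing S$, empty if $e\le2$, such that at each point of $S\setminus F$ there is a germ of vector field $\eta$ on $S$ with $\eta(c)=1$. In particular $e\geq1$.
\end{lem}

\begin{proof}
Choose $\wt Y'\to Y'$ to be an isomorphism over the snc locus of $(Y',E')$, and such that the preimage of the remaining locus is a divisor \cite[10.45]{kollar}. The strict transform $\wt S$ of $S$ is a closed stratum of $\wt E'$, and $q:\wt S\to S$ is an isomorphism over the smooth locus of $S$. The other components of $\wt E'$ cut out on $\wt S$ the snc divisor $B=q^{-1}(\Sing S)$.

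The Poincar\'e residue along $\wt S$ commutes with $dc\wedge$ and takes $\omega$ to a generator $\omega_S$ of the canonical sheaf of $S$. By proposition \ref{key}, $\omega_S$ is zero in $\mathbb H^e(\wt S,(\Omega^\bullet_{\wt S}(\log B),dc\wedge))$. In the spectral sequence with $E_1^{j,i}=R^iq_*\Omega^j_{\wt S}(\log B)$, the differentials that arrive at $E^{e,0}$ come from $E^{e-1,0}$, $E^{e-2,1}$ and $E^{e-3,2}$. Since $S$ has rational singularities, $R^iq_*\OO_{\wt S}=0$ for $i>0$. So the last two sources vanish, except possibly for $\mathcal R=R^1q_*\Omega^1_{\wt S}(\log B)$ when $e=3$.

We claim that $\mathcal R$ has finite support in that case. A general hyperplane section $P$ of $S$ has Du Val singularities. Let $\wt P$ be its preimage. The local vanishing theorem \cite[\S1.5]{KS}, applied to a rational surface singularity, gives $R^1q_*\Omega^1_{\wt P}(\log B|_{\wt P})=0$. By the conormal sequence, $R^1q_*(\Omega^1_{\wt S}(\log B)|_{\wt P})=0$. Hence the equation of $P$ acts surjectively on $\mathcal R$, and $\mathcal R=0$ along $P$. This proves the claim. Let $F$ be the support of $\mathcal R$ if $e=3$, and $F=\emptyset$ otherwise.

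Near a point of $S\setminus F$ we thus have $\omega_S=dc\wedge\beta$ for some $\beta\in q_*\Omega^{e-1}_{\wt S}(\log B)$. On the smooth locus write $\beta=\iota_\eta\omega_S$. Then $\eta(c)=1$, and $\eta$ extends to a derivation of $\OO_S$ by normality.
\end{proof}

\begin{lem}\label{rational}
Let $(\tau,c):(Y',p)\to(\C^2,0)$ be flat, and smooth where $\tau\ne0$. Suppose that $Z=\{\tau=0\}$ is a Gorenstein threefold with rational singularities, and that $Z_0=\{\tau=c=0\}$ is smooth outside $p$. Then $Z_0$ is smooth or has a Du Val singularity at $p$.
\end{lem}

\begin{proof}
The surface $Z_0$ is normal and Gorenstein, so we must show that its singularity is rational. Denote nearby and vanishing cycles by $\psi$ and $\phi$.

A good representative of $(\tau,c)$ \cite[2.8]{looijenga} is a fibre bundle over $\tau\neq0$. Hence the fibres over $(\tau,0)$ and $(\tau,c)$ are both deformation retracts of the level set of $\tau$. This means that $\phi_c\psi_\tau\Q$ has zero stalk at $p$. At the other points of $Z_0$ the map $(\tau,c)$ is smooth, so $\phi_c\psi_\tau\Q=0$.

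The perverse sheaf $\psi_\tau\Q[3]$ is constant of rank one on the smooth locus of $Z$. It therefore has the intersection complex $IC_Z$ as a subquotient. As $\phi_c[-1]$ is exact on perverse sheaves, $\phi_cIC_Z=0$.

We now use Saito's theory \cite[\S3.2, \S5.1]{saito1}. Let $(\MM,F)$ be the filtered right $\mathcal D$-module of the pure Hodge module $IC_Z$. For any variety, the lowest non-zero piece $F_{\min}$ of the intersection module is the direct image of the canonical sheaf of a desingularization \cite{saito2}. Here it equals $\omega_Z$, by rationality.

Because $\phi_c\MM=0$, the $V$-filtration of $\MM$ along $c$ is the $c$-adic one. Thus $\psi_c\MM=\MM/\MM c$. By strict specializability its lowest Hodge piece is $F_{\min}/F_{\min}c\simeq\omega_{Z_0}$. The monodromy of $\psi_c\MM$ is trivial, so $\psi_c\MM$ is pure. It is then the direct sum of the intersection module of $Z_0$ and a module supported at $p$. For a desingularization $q:\wt Z_0\to Z_0$ we obtain
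\[
\omega_{Z_0}\simeq q_*\omega_{\wt Z_0}\oplus(\text{a sheaf supported at }p).
\]
The left side is invertible, so $q_*\omega_{\wt Z_0}$ is invertible too. Its inclusion into $\omega_{Z_0}$ is an isomorphism outside $p$, hence everywhere. So the singularity of $Z_0$ is rational.
\end{proof}

\begin{proof}[Proof of proposition \ref{types}]
Recall that a vector field is tangent to every component of the singular locus. If $e\le2$, the singularities of $S$ are isolated. So lemma \ref{fields} shows that $S$ is smooth at $p$ and that $dc|_S\ne0$ there. Thus $p$ is of type (A).

Let $e=3$. Then $S$ is a Cartier divisor $\{\tau=0\}$, and after an \'etale change of chart $t=\tau^a$. By lemma \ref{fields}, $dc$ has no zero on the smooth locus of $S$, and $\Sing S$ contains no curve on which $c=0$. Hence $\{\tau=c=0\}$ is a surface that is smooth on a punctured neighbourhood of $p$. The map $(\tau,c)$ is flat because $Y'$ is Cohen-Macaulay. It is smooth where $\tau\ne0$ by (T). By lemma \ref{rational}, $p$ is of type (A) or (B).
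\end{proof}

\section{Resolution of the Du Val points}\label{duval}

Brieskorn's simultaneous resolution requires a base change and depends on choices, so it does not descend to $\YY$ or to $\R$. We use instead a canonical sequence of weighted blowings-up.

\subsection{Prepared coordinates}
Let $p$ be a point of type (B) on a chart, and normalize $c(p)=0$. The local ring of the fibre is $\OO_0=\C\{u,v\}^\Gamma$ with $\Gamma\subset SL_2(\C)$ finite. Its filtration by the order in $u,v$ is intrinsic, because automorphisms lift to the universal cover of the punctured germ. By Klein's list,
\[
\operatorname{gr}\OO_0=\C[x_1,x_2,x_3]/(P_0),
\]
where $x_i$ has weight $a_i\ge2$ and $P_0$ has weight $\delta=a_1+a_2+a_3-2$. Choose functions $x_i$ on the chart that lift such generators. The chart becomes a hypersurface $P(x;c,\tau)=0$, and $P(x;0,0)$ equals $P_0$ plus terms of higher weight. Weights always refer to the variables $x$ alone.

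Let $m_1,\dots,m_\mu$ be a monomial basis of the Jacobian algebra of $P_0$. The weights $\delta_j$ of the $m_j$ are less than $\delta$. We call the coordinates $x$ \emph{prepared} if, for some such basis,
\begin{equation}\label{prepared}
P=P_{\ge\delta}+\sum_{j=1}^\mu b_j(c,\tau)\,m_j ,
\end{equation}
where $P_{\ge\delta}$ has only terms of weight $\ge\delta$.

Let $\NN$ be the unipotent group of substitutions $x_i\mapsto x_i+(\text{a polynomial of weight}<a_i)$. Its Lie algebra $\mathfrak n$ consists of the vector fields of negative weight. The vector fields that kill $P_0$ are generated by the $\partial_iP_0\,\partial_j-\partial_jP_0\,\partial_i$, which have weight $\delta-a_i-a_j\ge0$. Hence
\begin{equation}\label{inj}
\eta\mapsto\eta P_0\ \text{ is injective on }\mathfrak n .
\end{equation}

\begin{lem}\label{prep}
Prepared coordinates exist on an \'etale neighbourhood of $p$. In any prepared coordinates all $b_j(c,0)$ vanish identically, and some $b_j$ is non-zero.
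\end{lem}

\begin{proof}
The space of polynomials of weight $<\delta$ is $\mathfrak nP_0\oplus\langle m_1,\dots,m_\mu\rangle$. Send $\nu\in\NN$ to the $\mathfrak nP_0$-component of the part of weight $<\delta$ of $P\circ\nu$. At $\nu=\mathrm{id}$, $c=\tau=0$, the differential of this map is $\eta\mapsto\eta P_0+(\text{terms of higher weight})$, and it is bijective by \eqref{inj}. The implicit function theorem gives a unique zero $\nu(c,\tau)$ near the identity. It is algebraic if the initial coordinates are. This proves existence.

Some $b_j$ is non-zero, since otherwise all fibres would be singular.

By Brieskorn's theorem \cite{brieskorn}, \cite{slodowy}, the base of the miniversal deformation of a Du Val point is $\mathfrak h/W$, and its discriminant is the image of the root hyperplanes. Our family is induced by a map $(\C^2,0)\to\mathfrak h/W$ that avoids the discriminant for $\tau\ne0$. After the substitution $\tau=s^{|W|}$ this map lifts to a holomorphic map $\vartheta(c,s)$ into $\mathfrak h$. For each root $\alpha$, the function $\alpha\circ\vartheta$ vanishes at the origin and has no zero with $s\neq0$. So it vanishes on the whole line $s=0$. Thus $\vartheta(c,0)=0$, and each fibre over $\tau=0$ has a point of Milnor number $\mu$.

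On the other hand, for small fixed $c$, the family $P_{\ge\delta}(x;c,0)+\sum\beta_jm_j$ is a miniversal deformation of the same Du Val point. The Milnor number $\mu$ occurs in it only for $\beta=0$. Hence $b_j(c,0)=0$.
\end{proof}

So near $p$ the points of type (B) form the smooth curve $x=\tau=0$. The same coordinates are prepared at all nearby points of this curve, since a semi-quasihomogeneous simple singularity is isomorphic to its initial part by a filtered substitution. Put
\[
\kappa=\min_j\frac{\ord_\tau b_j}{\delta-\delta_j}=\frac{k_1}{k_2}\in\Q_{>0},\qquad\gcd(k_1,k_2)=1 .
\]
Let $\mathfrak a_m$ be the ideal of the chart generated by the monomials $x^\alpha\tau^j$ with $k_1\sum a_i\alpha_i+k_2j\ge m$.

\subsection{The weighted blowing-up}

\begin{lem}\label{drop}
On the stack-theoretic $\operatorname{Proj}$ of $\bigoplus\mathfrak a_m$, every point over $p$ is of type {\rm(A)}, or of type {\rm(B)} with Milnor number less than $\mu$.
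\end{lem}

\begin{proof}
Its charts are given by $x_i=s^{k_1a_i}X_i$ and $\tau=s^{k_2}T$, where one of $X_1,X_2,X_3,T$ is set equal to $1$. Their equation is $P^*=s^{-k_1\delta}P$, and the points over $p$ have $s=c=0$.

On $s=T=c=0$ the function $P^*$ restricts to $P_0(X)$. By Euler's relation $P_0=0$ is smooth in each plane $X_i=1$. So at these points $s,T,c$ are part of a coordinate system and $t=s^{k_2a}T^a$. This is type (A).

In the chart $T=1$ we have $t=s^{k_2a}$, and $P^*$ has the form \eqref{prepared} with coefficients
\[
b_j^*(c,s)=s^{-k_1(\delta-\delta_j)}\,b_j(c,s^{k_2}).
\]
The fibres of $(s,c)$ are smooth for $s\ne0$. The fibre over the origin is $P_0+\sum b^*_j(0,0)m_j=0$. By the choice of $\kappa$, some $b_j^*(c,0)$ is not identically zero. If all $b^*_j(0,0)$ were zero, this would contradict lemma \ref{prep} applied at $X=0$. So this fibre is a non-central fibre of the weighted homogeneous miniversal deformation of $P_0$. Its singularities are Du Val, with Milnor numbers less than $\mu$.
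\end{proof}

\begin{lem}\label{canonical}
The number $\kappa$ and the ideals $\mathfrak a_m$ do not depend on the prepared coordinates.
\end{lem}

\begin{proof}
Let $x,x'$ be two prepared systems, with equations $P,P'$ and with $\kappa\le\kappa'$. For $\rho\ge0$ let $v_\rho$ be the monomial valuation with $v_\rho(x_i)=\rho a_i$, $v_\rho(\tau)=1$ and $v_\rho(c)=0$. Both $P$ and $P'$ have $v_\kappa\ge\kappa\delta$.

We can write $x'=\varphi(x;c,\tau)$, where $\varphi_i(x;0,0)$ has only terms of weight $\ge a_i$. The initial parts of the $\varphi_i(x;0,0)$ form a graded automorphism, and $P'\circ\varphi$ is a unit times $P$. There is a factorization $\varphi=\nu\circ\gamma$, where $\nu(c,\tau)\in\NN$, $\nu(0,0)=\mathrm{id}$, and each $\gamma_i$ has only terms of weight $\ge a_i$. Indeed, the condition on $\gamma$ is a square linear system for the coefficients of $\nu^{-1}$, and its matrix is invertible at $c=\tau=0$. The substitution $\gamma$ preserves every $v_\rho$. Hence $v_\kappa(P'\circ\nu)\ge\kappa\delta$.

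Let $\rho\in[0,\kappa]$ be maximal such that $v_\rho(\nu_i)\ge\rho a_i$ for all $i$. We show that $\rho=\kappa$.

If $\rho=0$, then $\nu(c,0)\ne\mathrm{id}$ for general small $c$. But at $\tau=0$ neither $P'$ nor $P'\circ\nu$ has terms of weight $<\delta$. This contradicts the uniqueness in the implicit function theorem used in lemma \ref{prep}.

Suppose that $0<\rho<\kappa$, and let $P'_\delta$ be the part of weight $\delta$ of $P'(x;c,0)$. Take initial forms for $v_\rho$ and set $\tau=1$. For general small $c$ this gives an element $\bar\nu\ne\mathrm{id}$ of $\NN$ such that $P'_\delta\circ\bar\nu$ is homogeneous of weight $\delta$. The terms of $\bar\nu-\mathrm{id}$ that lower the weight least form a non-zero element of $\mathfrak n$ that kills $P'_\delta$. This contradicts \eqref{inj}, applied to $P'_\delta$.

Thus $\varphi$ preserves $v_\kappa$, and the two systems define the same ideals for the number $\kappa$. Finally, suppose $\kappa'>\kappa$. Computed in the coordinates $x'$, the fibre over the origin in the chart $T=1$ would be $P'_0=0$, which has Milnor number $\mu$. This contradicts lemma \ref{drop}.
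\end{proof}

\begin{proof}[Proof of theorem \ref{resolution}]
Let $\YY^*\subset\YY$ consist of $X^\circ$ and the points of type (A) or (B). Its coarse space is an open subset $Y^*\subset Y$. By proposition \ref{types} it contains all points over $X_0$.

The ideals $\mathfrak a_m$ are algebraic on \'etale charts by lemma \ref{prep}. By lemma \ref{canonical} they agree on overlaps and are invariant under complex conjugation. So they descend to ideals on $\YY^*$ defined over $\R$, and we perform the corresponding weighted blowing-up. By lemma \ref{drop}, after finitely many such steps we obtain a stack on which all points of $\{t=0\}$ are of type (A). Its coarse space $Y_\infty$ is a modification of $Y^*$.

Near a point of $\{t=0\}$, the space $Y_\infty$ is the quotient of a chart of type (A) by a finite group that preserves $t$ and $c$. The average of $\partial/\partial c$ over this group descends to a vector field $\eta$ with $\eta(t)=0$ and $\eta(c)=1$. Its flow identifies $Y_\infty$ locally with a product $Z\times\Delta$, where $t$ is a function on $Z$ and $c$ is the coordinate of the disc $\Delta$.

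Extend $Y_\infty$ to a modification of $Y$. Apply functorial resolution, first to this variety and then to the ideal $(t)$. Over $Y_\infty$ the result respects the local products, and so it has the required coordinates.
\end{proof}

\section{Kuiper-Kuo jets are blow-analytically sufficient}\label{suff}

\subsection{Pencils with a positive definite member}
Let $1\le n\le4$, and let $g(y)$ be a real polynomial in $n$ variables with $g(0)=0$ that satisfies (KK) near $0\in\C^n$. Let $H(y)$ be a real polynomial whose initial form is positive definite, of degree $2m\ge r$.

Let $U$ be the affine open subset of the blowing-up of $0\in\A^n$ obtained by removing the strict transform of $H=0$ and the singular fibres of $H$ over non-zero values. It contains all real points of the exceptional divisor. Put
\[
t=H,\qquad c=g/H,
\]
and let $X$ be the closure of the graph of $c$ in $U\times\A^1$. We embed it by $t$, $c$ and affine coordinates of $U$. Then $X^\circ$ is an open subset of $\A^n$ on which $dt\neq0$.

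\begin{lem}\label{thom}
$(X,t,c)$ satisfies {\rm(T)}.
\end{lem}

\begin{proof}
Near a point of the exceptional divisor in $U$ choose analytic coordinates $(v,z)\in\C^{n-1}\times\C$ with $H=z^{2m}$. Then $|z|$ is comparable to $|y|$, and the fields $z\,\partial/\partial y_i$ are holomorphic and tangent to $z=0$. By (KK),
\[
|\grad_vg|+|z\partial_zg|\ge C_1|z|^r\ge C_1|z|^{2m}.
\]
Dividing by $|z|^{2m}$ we get
\begin{equation}\label{bound}
|\grad_vc|+|z\partial_zc|+|c|\ge C_2>0 .
\end{equation}

We claim that $|\grad_vc|$ is bounded below on $X^\circ$ near each point of $X_0$. Otherwise the curve selection lemma gives an analytic arc $(v(s),z(s))$, with $z\not\equiv0$, along which $z$, $c$ and $\grad_vc$ tend to $0$. Along this arc
\[
dc/ds=\grad_vc\cdot v'+(z\partial_zc)\,z'/z .
\]
The left side is bounded and $z'/z$ has a pole. So $z\partial_zc\to0$, contradicting \eqref{bound}.

The vector $\overline{\grad_vc}/|\grad_vc|^2$ is therefore bounded in $\C^N$. It lies in $\ker dt$, and $dc$ takes the value $1$ on it. So the covectors that vanish on $\ker dt$ stay away from $dc$.
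\end{proof}

\begin{prop}\label{pencil}
Let $Q(x)=\sum\pm x_i^2$ be a form in $l\ge0$ further variables, and put $f_\lambda=Q(x)+g(y)+\lambda H(y)$. For small real $\lambda$, the germs $f_\lambda$ and $f_0$ are blow-analytically equivalent via a real modification that is an isomorphism outside the origin.
\end{prop}

\begin{proof}
Take $M\to X$ as in theorem \ref{resolution}. Extend it over the closure of $X$ in $U\times\mathbb P^1$, and then over the whole blowing-up of $\A^n$. Resolve the result without changing $M$ or the complement of the origin. We get a smooth variety $\overline M$, projective over $\A^n$ and isomorphic to it outside $0$. Thus $\overline M$ is the blowing-up of a real ideal $I$ whose only zero is the origin. The preimage $E$ of the origin is snc, and $c$ is a morphism to $\mathbb P^1$ near $E(\R)$.

\emph{Step 1.} Near each point of $E(\R)$ there is a holomorphic vector field $\eta$, tangent to $E$ and depending holomorphically on small $\lambda$, with
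\[
\eta(g+\lambda H)=-H .
\]
Indeed, $g+\lambda H=(c+\lambda)t$. If $c=0$ at the point, take $\eta=-\partial/\partial c$ in the coordinates of theorem \ref{resolution}. Otherwise $1/c$ is holomorphic, so $g$ divides $t$. Then $g+\lambda H=g(1+\lambda/c)$ is a unit times a non-constant monomial in local equations $u_i$ of $E$. If $u_1$ occurs in it, a unit multiple $\eta_0$ of $u_1\partial/\partial u_1$ satisfies $\eta_0(g+\lambda H)=g+\lambda H$. Take $\eta=-\eta_0/(c+\lambda)$.

\emph{Step 2.} Choose $j$ with $H^j\in I$, and put $\mathcal J=I+(x_1,\dots,x_l)^{2j}$. Let $N\to\A^{l+n}$ be the functorial resolution of the blowing-up of $\mathcal J$. It is an isomorphism outside the origin. Let $K\subset N(\R)$ be the compact real fibre over the origin. We show that near each point of $K\times\{0\}$ the system
\begin{equation}\label{system}
\eta(f_\lambda)=-H,\qquad\eta(\mathcal J\OO_N)\subset\mathcal J\OO_N
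\end{equation}
has a holomorphic solution $\eta$, a vector field on $N$ depending on $\lambda$.

The locus of the blowing-up where $I$ generates $\mathcal J$ is an open subset of the blowing-up of $\A^l\times\overline M$ along $\mathcal J$. The fields of Step 1 preserve $\mathcal J$ on $\A^l\times\overline M$. So they lift to $N$ and solve \eqref{system} over this locus.

At the remaining points of $K$, the ideal $(x)^{2j}$ generates $\mathcal J\OO_N$. As the point is real, so does $(\sum x_i^2)^j$. Then $(H/\sum x_i^2)^j$ is holomorphic, and hence so is $H/\sum x_i^2$. The linear field $\grad Q$ preserves $\mathcal J$ and lifts to $N$. Thus $\eta=-H\grad Q/(4\sum x_i^2)$ solves \eqref{system}.

\emph{Step 3.} We glue and integrate, as in \cite{kuo85}. Averaging with complex conjugates makes the local solutions real. On a neighbourhood of $K\times\{0\}$ in $N(\R)\times\R$, the real analytic solutions of \eqref{system} then form a torsor under a coherent sheaf. By Cartan's Theorem B for real analytic manifolds there is a global solution $\eta$.

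The flow of $\partial/\partial\lambda+\eta$ preserves $f_\lambda$ and $K$. For small $\lambda$ it gives an analytic isomorphism between neighbourhoods of $K$ in $N(\R)$ that carries $f_0$ to $f_\lambda$. The map $N(\R)\to\R^{l+n}$ is proper and only contracts $K$, so this isomorphism induces a homeomorphism of $(\R^{l+n},0)$.
\end{proof}

\subsection{Proof of the Main Theorem}
Equivalences given by proposition \ref{pencil} can be composed \cite{kuo85}. At each step one principalizes, on the modification already constructed, the ideal that defines the next one. This changes nothing outside the origin.

Let $f,f'$ be analytic germs with $r$-jet $w$. Both satisfy (KK) over $\C$. If $w$ is non-singular, they are analytically equivalent. Otherwise $r\ge2$, and we choose linear coordinates $(x,y)\in\R^l\times\R^n$, with $n\le4$, in which the quadratic part of $w$ is $Q(x)=\sum\pm x_i^2$. The case $n=0$ is the Morse lemma, so let $n\ge1$.

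Let $x=\varphi(y)$ solve $\grad_xf=0$, and put $g(y)=f(\varphi(y),y)$. By the Morse lemma with parameters, $f$ is analytically equivalent to $Q+g$. As $|\grad g(y)|=|\grad f(\varphi(y),y)|$, the germ $g$ satisfies (KK) over $\C$. Define $\varphi'$ and $g'$ from $f'$ in the same way. Then $\varphi-\varphi'$ has order $\ge r$, so $g'-g$ has order $\ge r+1$. Both $g$ and $g'$ have isolated complex singularities. By finite determinacy we may replace them by Taylor polynomials of high degree.

Put $m=\lceil r/2\rceil$ and
\[
H'=a\,(y_1^2+\dots+y_n^2)^m,\qquad H=H'+g'-g ,
\]
where $a>0$ is small if $r$ is even and large if $r$ is odd. In both cases $H$ and $H'$ have positive definite initial forms of degree $2m$. Moreover $g+\lambda H$ and $g'+\lambda H'$ satisfy (KK) over $\C$ for all $\lambda\in[0,1]$.

We may therefore apply proposition \ref{pencil} at every $\lambda\in[0,1]$. By compactness, $Q+g$ is blow-analytically equivalent to $Q+g+H$, and $Q+g'$ to $Q+g'+H'$. Since $g+H=g'+H'$, the germs $f$ and $f'$ are blow-analytically equivalent. \qed

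\end{document}
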